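\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={7.0in, 9.6in}]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\Large \textbf{A short existence proof for the stochastic\\[1mm] Degasperis--Procesi equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Chemetov and Cipriano that the stochastic Degasperis--Procesi equation on $\R$, with infinite dimensional multiplicative noise, has a weak kinetic martingale solution. The convection term damps the positive increments of the viscous approximations. This makes their laws tight in a strong topology, uniformly in time, and every limit law is a solution. The argument needs only square integrable data and a continuous noise coefficient of linear growth, and it produces paths that are continuous in $L^2_{loc}(\R)$.
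\end{abstract}

\textbf{Key words.} Stochastic Degasperis--Procesi equation, kinetic solution, one-sided estimate.

\section{Introduction}

The Degasperis--Procesi equation
\[
(1-\partial_{xx}^2)\partial_tu=-4u\partial_xu+3\partial_xu\,\partial_{xx}^2u+u\partial_{xxx}^3u
\]
first appeared in \cite{DP}. Degasperis, Holm, Hone \cite{DHH} showed that it is integrable and has peakon solutions. Its solutions can also form shocks (see Lundmark \cite{L}), so it is natural to look for them in Lebesgue spaces. Coclite, Karlsen \cite{CK} did so for data in $L^1\cap BV$ and in $L^2\cap L^4$.

After inverting $1-\partial_{xx}^2$ and adding a noise, one arrives at the system
\begin{equation}\label{sdp}
du=-(u\partial_xu+\partial_xp)\,dt+\sum_k\sigma_k(x,u)\,dW^k,\qquad
(1-\partial_{xx}^2)p=\tfrac32u^2,\qquad u(0)=u_0 .
\end{equation}
Chen, Gao \cite{CG} studied regular solutions for linear noise, and Arruda, Chemetov, Cipriano \cite{ACC} constructed solutions in Lebesgue spaces for additive noise. For multiplicative noise and $u_0\in L^2\cap L^{2q}$, $q>1$, existence is due to Chemetov, Cipriano \cite[Theorem 2.3]{CC}. Their proof, the only one we know of, uses the kinetic method of \cite{LPT,DV}. They pass to a measure-valued limit by the Jakubowski--Skorokhod theorem, construct its traces in time, and double the variables to show that it is a Dirac mass.

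Our aim is to prove their theorem without these three steps. We show that the part of the increment $u(t,x+h)-u(t,x)$ above a level $a$, averaged over $h>0$ of order $a^2$, is damped at the rate $1/a$ (Lemma \ref{damp}). The pressure and the noise enter this estimate only through $\|u\|_{L^2}$. A bound on positive increments traps a function between its right and left averages, and this gives strong compactness (Lemma \ref{squeeze}). All nonlinear terms are continuous in the resulting topology, so Prokhorov's theorem suffices for the passage to the limit.

Several ingredients come from earlier work. The quadratic energy is that of \cite{CK}, also used in \cite{CC}. One-sided bounds as a source of compactness go back to Ole\u{\i}nik \cite{O}. Identity \eqref{khm} below is a variant of the modified K\'arm\'an--Howarth--Monin identity of Goldman, Josien, Otto \cite{GJO}, which is related to the estimates of Golse, Perthame \cite{GP}. Karlsen \cite{Kar} extended the latter to stochastic conservation laws, obtaining translation estimates integrated in time from bounds in all weighted $L^r$ spaces. We replace the function $w|w|$ of \cite{GJO} by a convex function vanishing for $w\le a$. This choice creates the damping, and with it an estimate that is uniform in time and needs only $L^2$ bounds. Finally, we identify the limit on the canonical space, as Hofmanov\'a, Seidler \cite{HS} do in finite dimensions, using Riemann sums and a bounded functional of the residual in the manner of Bensoussan \cite{B}.

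Section \ref{S2} states the result. Section \ref{S3} constructs the viscous approximations, and Section \ref{S4} gives their kinetic form. Tightness is proved in Section \ref{S5} and the theorem in Section \ref{S6}. The Appendix contains the standard tools that we use. No result of \cite{CC} is needed.

\section{Formulation of the problem and main result}\label{S2}

Fix $T>0$ and put $Q_t=[0,t]\times\R^2$, with variables $(t,x,c)$. We write $\|\cdot\|_r$ for the norm of $L^r(\R)$, and $(\cdot,\cdot)$ for the integral of a product over $\R$ or $\R^2$. A cylindrical Wiener process is identified with its coordinates $W=(W^k)_{k\ge1}$, which are independent Brownian motions. For $g\in\ell^2$ we set $|g|^2=\sum_kg_k^2$ and $g\cdot dW=\sum_kg_k\,dW^k$. We assume that
\begin{gather}
u_0\in L^2(\R)\cap L^{2q}(\R)\quad\text{for some }q\ge1,\label{H0}\\
\sigma=(\sigma_k):\R^2\to\ell^2\ \text{ is continuous},\qquad |\sigma(x,c)|^2\le C_0c^2 .\label{H1}
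\end{gather}

Let $X=L^2(\R,e^{-|x|}dx)$. For $v\in X$ the function
\[
p[v](x)=\frac34\int_\R e^{-|x-y|}v(y)^2\,dy
\]
belongs to $W^{2,1}_{loc}(\R)$ and solves $(1-\partial_{xx}^2)p[v]=\frac32v^2$. Young's inequality and $e^{-|x-y|}\le e^{|x|}e^{-|y|}$ give
\begin{gather}
\|\partial_xp[v]\|_r\le C\|v\|_2^2\qquad(1\le r\le\infty),\label{p1}\\
|p[v]-p[w]|+|\partial_xp[v]-\partial_xp[w]|\le\tfrac32e^{|x|}\|v+w\|_X\|v-w\|_X .\label{p2}
\end{gather}

\begin{definition}\label{def}
A stochastic weak kinetic solution of \eqref{sdp} consists of a complete probability space $(\wt\Omega,\wt{\mathcal F},\wt P)$, a filtration, a cylindrical Wiener process $\wt W$ for this filtration, and a predictable process $(u,p)$, with the following properties.
\begin{enumerate}
\item Almost surely, $(1-\partial_{xx}^2)p=\frac32u^2$ a.e. in $(0,T)\times\R$.
\item There is a random nonnegative measure $m$ on $Q_T$ such that
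\begin{equation}\label{mom}
\sup_{t\le T}\wt\E\|u(t)\|_r^r+\wt\E\int_{Q_T}|c|^{r-2}\,dm<\infty\qquad\text{for }r=2\text{ and }r=2q .
\end{equation}
\item Let $f=1_{u>c}$ and $f_0=1_{u_0>c}$. For each $\varphi\in C_c^1(Q_T)$, almost surely, for all $t\in[0,T]$,
\begin{align}
(f(t),\varphi(t))={}&(f_0,\varphi(0))+\int_0^t\big(f,\partial_t\varphi+c\,\partial_x\varphi-\partial_xp\,\partial_c\varphi\big)\,ds-\int_{Q_t}\partial_c\varphi\,dm\notag\\
&+\int_0^t\!\!\int_\R(\varphi\sigma)(s,x,u)\,dx\cdot d\wt W+\frac12\int_0^t\!\!\int_\R(\partial_c\varphi\,|\sigma|^2)(s,x,u)\,dx\,ds .\label{kin}
\end{align}
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Under \eqref{H0}--\eqref{H1}, the system \eqref{sdp} has a stochastic weak kinetic solution such that $u$ has paths in $C([0,T];X)\cap L^\infty(0,T;L^2(\R))$. For each nonnegative $\psi\in C_c^1(Q_T)$ with $\psi(T)=0$, it satisfies almost surely the entropy inequality
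\begin{align}
&\int_{Q_T}\Big\{(u-c)_+\partial_t\psi+1_{u>c}\frac{u^2-c^2}{2}\partial_x\psi-(u-c)_+\partial_xp\,\partial_c\psi+\frac121_{u>c}|\sigma(x,u)|^2\partial_c\psi\Big\}\,dt\,dx\,dc\notag\\
&\qquad+\int_{\R^2}(u_0-c)_+\psi(0)\,dx\,dc+\int_0^T\!\!\int_{\R^2}1_{u>c}\,\psi\,\sigma(x,u)\,dx\,dc\cdot d\wt W\ \ge\ 0 .\label{ent}
\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.3]{CC}. That theorem assumes $q>1$, the growth bound in \eqref{H1}, and three further conditions on $\sigma$. One of them, \cite[(2.5)]{CC}, implies the continuity in \eqref{H1}, and we do not use the other two. The definition printed in \cite{CC} omits the term $\partial_t\varphi$ of \eqref{kin}. This is a misprint: the term is present in the limit equation derived in \cite[Section 6.1]{CC}, and the two formulas agree when $\varphi$ does not depend on $t$.
\end{remark}

\begin{remark}
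We shall see that the left side of \eqref{ent} equals $\int\psi\,dm$. In this equality and in \eqref{kin}, every term except the stochastic integral is defined path by path. These terms therefore provide versions of the stochastic integrals for which \eqref{kin} and \eqref{ent} hold for all test functions outside a single null set.
\end{remark}

\section{The regularized problem and a priori estimates}\label{S3}

For $n\ge2$ choose a Lipschitz function $\theta_n:\R\to[0,1]$ that equals $1$ for $2/n\le|c|\le n$ and vanishes for $|c|\le1/n$ and for $|c|\ge2n$. Set
\[
\sigma^n(x,c)=\theta_n(c)\,n\int_c^{c+1/n}\sigma(x,\xi)\,d\xi .
\]
By \eqref{H1}, each $\sigma^n$ is Lipschitz in $c$ uniformly in $x$, we have $|\sigma^n(x,c)|^2\le4C_0c^2$, and $\sigma^n\to\sigma$ uniformly on compact sets. On a fixed stochastic basis we consider
\begin{equation}\label{visc}
du_n=\big(\tfrac1n\partial_{xx}^2u_n-u_n\partial_xu_n-\partial_xp[u_n]\big)\,dt+\sigma^n(x,u_n)\cdot dW,\qquad u_n(0)=u_0 .
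\end{equation}
Constants denoted by $C$ never depend on $n$.

\begin{lemma}\label{exist}
Problem \eqref{visc} has an adapted solution with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$. The random variable $\Lambda_n=1+\sup_{t\le T}\|u_n(t)\|_2$ satisfies $\E\Lambda_n^r\le C(r)$ for every $r<\infty$.
\end{lemma}

\begin{proof}
The operator $B=(1-\partial_{xx}^2)(4-\partial_{xx}^2)^{-1}$ has symbol between $\frac14$ and $1$. Let $V=H^1(\R)$, and let $H$ be $L^2(\R)$ with the equivalent inner product $(Bv,w)$. Since $\frac12v^2+p[v]=\frac12B^{-1}v^2$, the drift $\mathcal A$ of \eqref{visc} acts in the triple $V\subset H\subset V^*$ by
\[
\langle\mathcal Av,w\rangle=-\tfrac1n(B\partial_xv,\partial_xw)+\tfrac12(v^2,\partial_xw).
\]
Thus $\mathcal A:V\to V^*$ is continuous and $\|\mathcal Av\|_{V^*}\le\|v\|_V+\|v\|_\infty\|v\|_2$. As for the Burgers equation (compare \cite[Section 3]{LR}), the identity $(w^2,\partial_xw)=0$ gives
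\begin{gather*}
\langle\mathcal Av,v\rangle\le-\tfrac1{4n}\|\partial_xv\|_2^2,\\
\langle\mathcal A(v+w)-\mathcal Av,w\rangle\le-\tfrac1{4n}\|\partial_xw\|_2^2+(vw,\partial_xw)\le n\|v\|_\infty^2\|w\|_2^2 .
\end{gather*}
Since $\|v\|_\infty\le\|v\|_V$, Theorem \ref{LR} provides $u_n$ and shows that $\Lambda_n$ has finite moments.

By \eqref{energy}, the inequality $\langle\mathcal Av,v\rangle\le0$ and the growth bound on $\sigma^n$,
\[
\tfrac14\|u_n(t)\|_2^2\le\|u_0\|_2^2+C\int_0^t\|u_n\|_2^2\,ds+M_t ,
\]
where $M$ is a martingale with $d\langle M\rangle\le C\|u_n\|_2^4\,dt$. Let $r\ge2$ and $e(t)=\E\sup_{s\le t}\|u_n(s)\|_2^{2r}$. The Burkholder--Davis--Gundy and H\"older inequalities give $e(t)\le C+C\int_0^te(s)\,ds$, and Gronwall's lemma concludes the proof.
\end{proof}

Define the measure $m_n=\frac1n|\partial_xu_n|^2\,\delta_{u_n(t,x)}(dc)\,dx\,dt$ on $Q_T$. The It\^o formula of Lemma \ref{ito} applies to $u_n$, because of \eqref{p1} and $\|v\partial_xv\|_2\le\|v\|_{H^1}^2$.

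\begin{lemma}\label{Lr}
For $r=2$ and $r=2q$ we have $\ \sup_{t\le T}\E\|u_n(t)\|_r^r+\E\int_{Q_T}|c|^{r-2}\,dm_n\le C$.
\end{lemma}

\begin{proof}
For $L\ge1$ let $\kappa(c)=\min(|c|,L)^{r-2}$ and $\eta(c)=\int_0^{|c|}(|c|-\xi)\kappa(\xi)\,d\xi$, so that $\eta''=\kappa$. We have $|\eta'|\le|c|\kappa\le|c|^{r-1}$, and $\kappa(\xi)\ge2^{2-r}\kappa(c)$ for $\xi\ge|c|/2$. Hence
\[
|\eta'|^{r/(r-1)}\le c^2\kappa\le2^{r+1}\eta .
\]
By Young's inequality, with $C$ independent of $L$,
\[
|\eta'(u_n)\partial_xp[u_n]|+\tfrac12\eta''(u_n)|\sigma^n(x,u_n)|^2\le C\eta(u_n)+|\partial_xp[u_n]|^r .
\]
Apply Lemma \ref{ito} to $\int\eta(u_n)\,dx$. The convection term is an $x$-derivative and integrates to zero. The stochastic integral has mean zero by Lemma \ref{exist}. Using \eqref{p1}, we get
\[
\E\int_\R\eta(u_n(t))\,dx+\E\int_{Q_t}\kappa\,dm_n\le\|u_0\|_r^r+C\,\E\Lambda_n^{2r}+C\int_0^t\E\int_\R\eta(u_n)\,dx\,ds .
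\]
The right side is finite because $\eta\le L^{r-2}c^2$. We apply Gronwall's lemma and let $L\to\infty$ by monotone convergence.
\end{proof}

\section{Viscous kinetic equation}\label{S4}

Let $\mathcal M$ be the space of nonnegative Radon measures on $Q_T$ with the vague topology. Fix $\varphi\in C_c^\infty(Q_T)$. For $v\in C([0,T];X)$ and $\mu\in\mathcal M$ define
\begin{align*}
F_t(v,\mu)={}&(1_{v(t)>c},\varphi(t))-(f_0,\varphi(0))-\int_0^t\big(1_{v>c},\partial_t\varphi+c\,\partial_x\varphi-\partial_xp[v]\,\partial_c\varphi\big)\,ds\\
&-\frac12\int_0^t\!\!\int_\R(\partial_c\varphi\,|\sigma|^2)(s,x,v)\,dx\,ds+\int_{Q_t}\partial_c\varphi\,d\mu,\\
G_t(v)={}&\int_\R(\varphi\sigma)(t,x,v(t,x))\,dx\in\ell^2 .
\end{align*}
When $p=p[u]$, equation \eqref{kin} says that $F_t(u,m)=\int_0^tG_s(u)\cdot d\wt W$.

\begin{lemma}\label{resid}
For each $t$, $\ F_t(u_n,m_n)-\int_0^tG_s(u_n)\cdot dW\to0$ in mean square as $n\to\infty$.
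\end{lemma}

\begin{proof}
Apply Lemma \ref{ito} to $u_n$ and $\Phi=\int_{-\infty}^c\varphi(t,x,\xi)\,d\xi$. For $\zeta\in C_c^\infty(\R^2)$ and $v\in H^1$,
\[
-\int_\R\zeta(x,v)\,\partial_xv\,dx=(1_{v>c},\partial_x\zeta),\qquad \zeta(x,v)=\int_\R1_{v>c}\,\partial_c\zeta\,dc .
\]
We use the first identity with $\zeta=c\varphi$ in the convection term and with $\zeta=\partial_x\varphi$ in the viscous term. We use the second with $\zeta=\varphi$ in the pressure term. The difference in the statement then equals
\[
\frac1n\int_0^t(1_{u_n>c},\partial_{xx}^2\varphi)\,ds+\frac12\int_0^t\!\!\int_\R\partial_c\varphi\,(|\sigma^n|^2-|\sigma|^2)\,dx\,ds+\int_0^t\!\!\int_\R\varphi\,(\sigma^n-\sigma)\,dx\cdot dW,
\]
with $c=u_n$ in the last two integrands. Each term tends to zero in mean square, since $\sigma^n\to\sigma$ uniformly on the support of $\varphi$.
\end{proof}

\section{Tightness}\label{S5}

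Write $D_hv=v(\cdot+h)-v$. For $a\in(0,1)$ choose $\beta_a\in C^2(\R)$ such that $\beta_a=0$ on $(-\infty,a]$, $0\le\beta_a''\le2$, and $\beta_a''=2$ on $[2a,\infty)$. Then
\begin{equation}\label{beta}
(w-2a)_+^2\le\beta_a(w)\le w^2,\qquad0\le\beta_a'(w)\le2|w| .
\end{equation}
With the probability density $\rho_a(h)=a^{-2}e^{-h/a^2}$ on $(0,\infty)$, we measure the positive increments of $v\in L^2(\R)$ by
\[
Y_a(v)=\int_0^\infty\rho_a(h)\int_\R\beta_a(D_hv)\,dx\,dh .
\]
The following estimate is the main step of the proof.

\begin{lemma}\label{damp}
$\displaystyle\lim_{a\to0}\ \sup_n\ \E\sup_{t\le T}Y_a(u_n(t))=0$.
\end{lemma}

\begin{proof}
We drop the index $a$ from $\beta$ and $\rho$. The constants below do not depend on $a$.

\emph{Step 1.} We claim that, for $v\in H^1$,
\begin{equation}\label{coerc}
\int_0^\infty\rho(h)\int_\R\beta'(D_hv)\,D_h(v\partial_xv)\,dx\,dh\ \ge\ \frac1aY_a(v).
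\end{equation}
Define $\gamma$ by $\gamma(0)=0$ and $\gamma'(w)=w\beta'(w)-\beta(w)$. Convexity and $\beta(a)=0$ give $\beta(w)\le(w-a)\beta'(w)$, that is, $\gamma'\ge a\beta'$. Since $\gamma=\beta=0$ on $(-\infty,a]$, it follows that $\gamma\ge a\beta$.

Let $w=D_hv$. Then $\partial_hw=\partial_xv+\partial_xw$ and $D_h(v\partial_xv)=w\,\partial_hw+v\,\partial_xw$. Integrating by parts and using $\int\beta(w)\partial_xw\,dx=0$, we find
\[
\int_\R\beta'(w)\,v\,\partial_xw\,dx=-\int_\R\beta(w)\,\partial_xv\,dx=-\int_\R\beta(w)\,\partial_hw\,dx .
\]
Consequently
\begin{equation}\label{khm}
\int_\R\beta'(D_hv)\,D_h(v\partial_xv)\,dx=\Gamma'(h),\qquad\text{where }\ \Gamma(h)=\int_\R\gamma(D_hv)\,dx .
\end{equation}
Because $v\in H^1$, the function $\Gamma$ is $C^1$, and $\Gamma,\Gamma'$ are bounded. As $\Gamma(0)=0$ and $\rho'=-a^{-2}\rho$, we have $\int\rho\,\Gamma'\,dh=a^{-2}\int\rho\,\Gamma\,dh\ge a^{-1}Y_a(v)$. This is \eqref{coerc}.

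\emph{Step 2.} Apply Lemma \ref{ito} to $\int\beta(w)\,dx$, where now $w=D_hu_n$, and integrate the result against $\rho(h)\,dh$. With $g=D_h[\sigma^n(\cdot,u_n)]$, the pressure and the noise contribute the process $Z$ given by $Z_0=0$ and
\[
dZ=\iint\rho\,\Big(\tfrac12\beta''(w)|g|^2-\beta'(w)D_h\partial_xp[u_n]\Big)\,dx\,dh\,dt+\iint\rho\,\beta'(w)\,g\,dx\,dh\cdot dW .
\]
By \eqref{p1}, \eqref{beta} and the growth bound on $\sigma^n$, both integrals in $x$ are bounded by $C\Lambda_n^3$, uniformly in $h$ and $t$. This justifies the use of the stochastic Fubini theorem. By \eqref{kolm} and Lemma \ref{exist}, it also shows that the $\frac15$-H\"older seminorm of $Z$ satisfies $\E[Z]\le C$.

The viscous term $-\frac1n\int\beta''(w)|\partial_xw|^2dx$ is nonpositive, and the convection term is controlled by \eqref{coerc}. Hence $y(t)=Y_a(u_n(t))$ satisfies
\[
dy=-\Big(\frac ya+k\Big)\,dt+dZ\qquad\text{with }k\ge0 .
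\]
Solving this linear equation and integrating by parts in time, we obtain
\[
y(t)\le y(0)+e^{-t/a}Z_t+\frac1a\int_0^te^{-(t-s)/a}(Z_t-Z_s)\,ds\le Y_a(u_0)+2a^{1/5}[Z].
\]
So $\E\sup_ty(t)\le Y_a(u_0)+Ca^{1/5}$. Finally, $Y_a(u_0)\le\int_0^\infty e^{-h}\|D_{a^2h}u_0\|_2^2\,dh\to0$ as $a\to0$.
\end{proof}

Next we show that control of the positive increments is enough for compactness.

\begin{lemma}\label{squeeze}
Let $v_i\rightharpoonup v$ weakly in $L^2(\R)$, and suppose that $\sup_iY_a(v_i)\to0$ along some sequence $a\to0$. Then $v_i\to v$ strongly in $X$.
\end{lemma}

\begin{proof}
Consider the right and left averages $A^\pm_av=\int_0^\infty\rho_a(h)\,v(\cdot\pm h)\,dh$, and put
\[
r_i^+=(A_a^+v_i-v_i-2a)_+,\qquad r_i^-=(v_i-A_a^-v_i-2a)_+ .
\]
Jensen's inequality and \eqref{beta} give $\|r_i^\pm\|_2^2\le Y_a(v_i)$, and by definition
\[
A_a^+v_i-2a-r_i^+\ \le\ v_i\ \le\ A_a^-v_i+2a+r_i^- .
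\]
For fixed $a$ we have $\rho_a\in L^2$. Therefore $A_a^\pm v_i\to A_a^\pm v$ pointwise and boundedly, and hence in $X$. It follows that
\[
\limsup_{i\to\infty}\|v_i-v\|_X\le\|A_a^+v-v\|_2+\|A_a^-v-v\|_2+3a+2\sup_iY_a(v_i)^{1/2}.
\]
The right side tends to zero along the given sequence.
\end{proof}

The space $\mathcal M$ is Polish, and its subsets of bounded total mass are relatively compact \cite[Theorem A2.3]{Kal}. In particular, the product
\[
\mathcal E=C([0,T];X)\times\mathcal M\times C([0,T])^{\mathbb N}
\]
is a Polish space.

\begin{lemma}\label{tight}
The laws of $(u_n,m_n,W)$ are tight on $\mathcal E$.
\end{lemma}

\begin{proof}
The laws of $m_n$ are tight by Lemma \ref{Lr} with $r=2$, and the law of $W$ is fixed. It remains to treat $u_n$. Since $L^1(\R)\subset H^{-1}(\R)$, equation \eqref{visc} makes $u_n$ an It\^o process in $H^{-2}(\R)$ with coefficients bounded by $C\Lambda_n^2$. By \eqref{kolm}, its $\frac15$-H\"older seminorm in that space satisfies $\E[u_n]_{H^{-2}}\le C$. By Lemma \ref{damp}, there are $a_j\to0$ such that $\E\sup_tY_{a_j}(u_n(t))\le4^{-j}$ for all $n$. Therefore the functional
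\[
\Xi(v)=\sup_t\|v(t)\|_2+[v]_{H^{-2}}+\sum_{j\ge1}2^j\sup_tY_{a_j}(v(t)),\qquad v\in C([0,T];L^2),
\]
satisfies $P(\Xi(u_n)>R)\le C/R$.

Let $K$ be the set of all values $v(t)$ of paths with $\Xi(v)\le R$. It is bounded in $L^2$, and by Lemma \ref{squeeze} every weakly convergent sequence in $K$ converges in $X$. Hence $K$ is relatively compact in $X$. Moreover, if $v_i,w_i\in K$ and $\|v_i-w_i\|_{H^{-2}}\to0$, then $\|v_i-w_i\|_X\to0$, because the two sequences have the same weak limits along subsequences. The paths with $\Xi\le R$ are equicontinuous in $H^{-2}$, so they are equicontinuous in $X$ as well. By the Arzel\`a--Ascoli theorem they form a relatively compact subset of $C([0,T];X)$.
\end{proof}

\section{Existence of a weak kinetic solution}\label{S6}

\subsection{Passage to the limit}

By Prokhorov's theorem, a subsequence of the laws in Lemma \ref{tight} converges weakly to a probability measure $\wt P$ on $\wt\Omega=\mathcal E$. Let $\wt{\mathcal F}$ be the completed Borel $\sigma$-algebra, let $(u,m,\wt W)$ be the coordinates on $\mathcal E$, and put $p=p[u]$. We use the usual augmentation of the filtration generated by $(u,\wt W)$. The process $(u,p)$ is adapted and, by \eqref{p2}, continuous. Hence it is predictable. Property 1 of Definition \ref{def} holds by the choice of $p$.

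The process $\wt W$ has the law of $W$. For $s<t$, the increment $W_t-W_s$ is independent of $(u_n,W)|_{[0,s]}$, and independence is preserved under weak convergence of joint laws. So $\wt W$ is a Wiener process for the filtration of $(u,\wt W)$ and, having continuous paths, for its augmentation.

The nonnegative functionals $\|v(t)\|_r^r$, $\sup_t\|v(t)\|_2$ and $\int|c|^{r-2}d\mu$ are lower semicontinuous on $\mathcal E$. Lemmas \ref{exist} and \ref{Lr} therefore give \eqref{mom} and $\wt\E\sup_t\|u(t)\|_2<\infty$.

\begin{lemma}\label{limit}
Equation \eqref{kin} holds.
\end{lemma}

\begin{proof}
It suffices to take $\varphi\in C_c^\infty(Q_T)$, since \eqref{kin} is stable under $C^1$ approximation with supports in a fixed compact set. Let $F$ and $G$ be as in Section \ref{S4}.

The functions $\varphi\sigma$ and $\partial_c\varphi\,|\sigma|^2$ are continuous and compactly supported. By dominated convergence, $G_s(v)$ is bounded and continuous in $(s,v)$. Using also \eqref{p2} and $\int|1_{v>c}-1_{w>c}|\,dc=|v-w|$, we see that $F_T$ is continuous, and that $F_t$ is continuous at every $(v,\mu)$ with $\mu(\{t\}\times\R^2)=0$. Since $\wt\E\,m(Q_T)<\infty$, the Borel function $F_t$ is thus $\wt P$-a.e. continuous for $t=T$ and for all but countably many other $t$. Fix such a $t>0$.

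For $N\ge1$ let $t_j=jt/N$. For $s\in(t_j,t_{j+1}]$ let $G_s^N(v)$ be $G_{t_j}(v)$ with all coordinates beyond the $N$-th set to zero. Then $I_N=\int_0^tG^N_s(u)\cdot d\wt W$ is a finite sum and a continuous function on $\mathcal E$. The functions
\[
e_N(v)=\int_0^t|G_s(v)-G_s^N(v)|^2\,ds
\]
are continuous, uniformly bounded, and tend to zero pointwise. Weak convergence of the laws, Lemma \ref{resid} and the It\^o isometry give
\begin{align*}
\wt\E\min\big(1,|F_t(u,m)-I_N|\big)&=\lim_n\E\min\Big(1,\Big|F_t(u_n,m_n)-\int_0^tG_s^N(u_n)\cdot dW\Big|\Big)\\
&\le\lim_n\big(\E\,e_N(u_n)\big)^{1/2}=\big(\wt\E\,e_N(u)\big)^{1/2}.
\end{align*}
The isometry on $\wt\Omega$ gives $\wt\E|I_N-\int_0^tG_s(u)\cdot d\wt W|^2=\wt\E\,e_N(u)$. Letting $N\to\infty$, we conclude that $F_t(u,m)=\int_0^tG_s(u)\cdot d\wt W$ almost surely. Both sides are right-continuous in $t$, and the admissible times are dense and include $T$. So, almost surely, the equality holds for all $t\in[0,T]$.
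\end{proof}

\subsection{The entropy inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{ent} remains. Put $\phi=\int_{-\infty}^c\psi(t,x,\xi)\,d\xi$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. We use \eqref{kin} at $t=T$ with $\varphi=\phi\,\chi(c/R)$.

As $R\to\infty$, these test functions and their first derivatives converge boundedly to those of $\phi$. They all vanish when $|x|$ or $-c$ exceeds a fixed number. After integration in $c$, the integrands with respect to $dx\,ds$ are dominated by $C(1+u^2+|\partial_xp|)$ on a bounded set. The integrand with respect to $d\wt W$ is dominated by $C\|u\|_2$, and $m$ is finite. Hence \eqref{kin} holds at $t=T$ with $\varphi=\phi$. Since $\phi(T)=0$, it reads
\begin{align*}
\int_{Q_T}\psi\,dm={}&(f_0,\phi(0))+\int_0^T\big(f,\partial_t\phi+c\,\partial_x\phi-\partial_xp\,\psi\big)\,ds\\
&+\int_0^T\!\!\int_\R(\phi\sigma)(s,x,u)\,dx\cdot d\wt W+\frac12\int_0^T\!\!\int_\R(\psi|\sigma|^2)(s,x,u)\,dx\,ds .
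\end{align*}
For fixed $(t,x)$ and $v\in\R$, integration by parts in $c$ gives
\begin{gather*}
\int_{-\infty}^v\phi\,dc=\int_\R(v-c)_+\psi\,dc,\qquad\int_{-\infty}^vc\,\phi\,dc=\int_\R1_{v>c}\frac{v^2-c^2}2\,\psi\,dc,\\
\phi(v)=\int_\R1_{v>c}\,\psi\,dc=\int_\R(v-c)_+\partial_c\psi\,dc,\qquad\psi(v)=\int_\R1_{v>c}\,\partial_c\psi\,dc .
\end{gather*}
The first line also holds for the derivatives of $\phi$ and $\psi$ in $t$ and $x$. Substituting, we find that the left side of \eqref{ent} equals $\int_{Q_T}\psi\,dm$, which is nonnegative.
\end{proof}

\appendix
\section{Appendix}

\subsection{Parabolic equations}

The following is a special case ($\alpha=\beta=2$) of Liu, R\"ockner \cite[Theorem 1.1]{LR}. Formula \eqref{energy} is \cite[Theorem 4.2.5]{PR}. We use the theorem only at fixed positive viscosity.

\begin{theorem}\label{LR}
Let $V\subset H$ be separable Hilbert spaces with dense continuous embedding. Let $\mathcal A:V\to V^*$ be continuous, and let $S$ be a Lipschitz map from $H$ to the Hilbert--Schmidt operators from $\ell^2$ to $H$. Suppose that for some $K,\theta>0$ and all $v,w\in V$,
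\begin{gather*}
\langle\mathcal Av,v\rangle\le K\|v\|_H^2-\theta\|v\|_V^2,\qquad\|\mathcal Av\|_{V^*}\le K\|v\|_V(1+\|v\|_H),\\
\langle\mathcal A(v+w)-\mathcal Av,w\rangle\le K\|v\|_V^2\|w\|_H^2 .
\end{gather*}
Then, for every initial value in $H$, the equation $dv=\mathcal Av\,dt+S(v)\,dW$ has an adapted solution with paths in $C([0,T];H)\cap L^2(0,T;V)$. All moments of $\sup_t\|v(t)\|_H$ are finite, and
\begin{equation}\label{energy}
d\|v\|_H^2=\big(2\langle\mathcal Av,v\rangle+\|S(v)\|_{HS}^2\big)\,dt+2\langle v,S(v)\,dW\rangle_H .
\end{equation}
\end{theorem}

\subsection{It\^o processes}

Let $Z$ be an It\^o process in a separable Hilbert space. Suppose that its drift and the Hilbert--Schmidt norm of its diffusion coefficient are bounded on $[0,T]$ by a random variable $\Lambda$. The Burkholder--Davis--Gundy inequality gives $\E\|Z_t-Z_s\|^4\le C\,\E\Lambda^4\,|t-s|^2$. By Kolmogorov's criterion,
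\begin{equation}\label{kolm}
\E[Z]\le C(T)\,(\E\Lambda^4)^{1/4},\qquad\text{where }\ [Z]=\sup_{0\le s<t\le T}\frac{\|Z_t-Z_s\|}{(t-s)^{1/5}} .
\end{equation}

The last lemma is a well-known form of It\^o's formula (compare \cite{DHV} on the torus). We include the usual proof.

\begin{lemma}\label{ito}
Let $w$ be adapted, with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and let
\[
dw=(\varepsilon\partial_{xx}^2w+b)\,dt+g\cdot dW,
\]
where $b$ and $g$ are progressively measurable with paths in $L^1(0,T;L^2)$ and $L^2(0,T;L^2(\R;\ell^2))$, respectively. Let $\Phi(t,x,c)$ be either $\int_{-\infty}^c\varphi(t,x,\xi)\,d\xi$ with $\varphi\in C_c^\infty(Q_T)$, or a $C^2$ function $\eta(c)$ with $\eta(0)=\eta'(0)=0$ and $\eta''$ bounded. Then, with $\Phi$ and its derivatives evaluated at $(t,x,w)$,
\[
d\int_\R\Phi\,dx=\int_\R\Big(\Phi_t+\Phi_c\,b-\varepsilon\Phi_{xc}\,\partial_xw-\varepsilon\Phi_{cc}|\partial_xw|^2+\tfrac12\Phi_{cc}|g|^2\Big)dx\,dt+\int_\R\Phi_c\,g\,dx\cdot dW .
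\]
\end{lemma}

\begin{proof}
Let $w^\delta,b^\delta,g^\delta$ be mollifications in $x$. Then $w^\delta$ is an It\^o process in $H^1$. Since $H^1\subset L^\infty$, the functional $(t,v)\mapsto\int\Phi(t,x,v)\,dx$ is of class $C^{1,2}$ on $[0,T]\times H^1$, with derivatives uniformly continuous on bounded sets. It\^o's formula in Hilbert spaces \cite[Chapter 4]{DZ} and one integration by parts give the assertion for $w^\delta,b^\delta,g^\delta$.

As $\delta\to0$, these converge almost surely to $w,b,g$ in the spaces named in the statement. Hence $\Phi_c$ and $\Phi_{xc}$, evaluated at $w^\delta$, converge in $C([0,T];L^2)$, while $\Phi$ and $\Phi_t$ converge in $C([0,T];L^1)$. The factor $\Phi_{cc}$ converges boundedly and a.e., and $|\partial_xw^\delta|^2$ and $|g^\delta|^2$ converge in $L^1((0,T)\times\R)$. So every term converges uniformly in time, the stochastic integral in probability.
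\end{proof}

\end{document}
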